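\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}
\newcounter{nnn}[section]
\newcommand{\pr}{\par\medskip\noindent\refstepcounter{nnn}{\bf\arabic{nnn}.} }
\def\zd{\mathbb Z^d}\def\R{\mathbb R}\def\T{\mathbb T}\def\C{\mathbb C}
\def\G{\mathcal G}\def\F{\mathcal F}\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\supp}{supp}

\title[Asymptotics at an arbitrary gap edge]{Asymptotics of the discrete spectrum at an arbitrary gap edge for the Schr\"odinger operator on a discrete periodic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H$ be a periodic Schr\"odinger operator on a discrete $\zd$-periodic graph, and let $V\ge0$ be asymptotically homogeneous of order $-d/p$. We find the large coupling behaviour of the number $N(\tau)$ of eigenvalues of $H\pm tV$, $0<t<\tau$, that leave a given edge of a gap. Nothing is assumed about $d$, $p$ or the edge. There are two critical exponents $p_1\le p_2$. The Weyl formula holds if and only if $p<p_1$. For $p_1\le p<p_2$ there is a non-Weyl asymptotics $N(\tau)\sim D\tau^q(\log\tau)^m$. For $p\ge p_2$ the number $N(\tau)$ is infinite for large $\tau$.
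\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

\pr The spectrum of a periodic Schr\"odinger operator $H$ on a discrete $\zd$-periodic graph is a finite union of bands. Let $(\Lambda_+,\Lambda_-)$ be a gap, and let
\[
0\le V(x)\sim\vartheta(x/|x|)\,|x|^{-d/p},\qquad |x|\to\infty .
\]
As $t$ increases, eigenvalues of $H\pm tV$ leave the edge $\Lambda_\pm$ and travel across the gap. Let $N_\pm(\lambda,\tau)$ be the number of those that pass $\lambda$ for $0<t<\tau$. Korotyaev and Sloushch \cite{KS} obtained the Weyl type formula
\begin{equation}\label{weyl}
N_\pm(\lambda,\tau)=\tau^p\big(\Gamma_p^\pm(\lambda)+o(1)\big),\qquad\tau\to+\infty,
\end{equation}
at every interior point of the gap. The limiting case $\lambda=\Lambda_\pm$ counts all the eigenvalues that have left the edge. There they proved \eqref{weyl} under an integrability condition on $w=|\Lambda_\pm-E|^{-1}$, where $E$ is the band function that reaches the edge. This condition implies $w\in L_1$. It fails at every edge if $d\le2$, and it can fail at degenerate edges in any dimension.

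We treat all edges, all $d\ge1$ and all $p>0$. To each edge we assign numbers $0\le p_1\le p_2\le d/2$, defined explicitly in terms of $w$. Theorem \ref{main} states the following.

\smallskip\noindent{\it
{\rm1)} Formula \eqref{weyl} holds at the edge if and only if $p<p_1$. For a regular edge, $p_1=p_2=d/2$ in every dimension. For a degenerate edge, finiteness of $\Gamma_p^\pm(\Lambda_\pm)$ does not imply \eqref{weyl}.

\noindent{\rm2)} If $p_1\le p<p_2$, then $N_\pm(\Lambda_\pm,\tau)\sim D\tau^q(\log\tau)^m$ with $0<D<\infty$, and this grows faster than $\tau^p$.

\noindent{\rm3)} If $p\ge p_2$, then $N_\pm(\Lambda_\pm,\tau)=\infty$ for large $\tau$.}

\pr For operators in $L_2(\R^d)$, large coupling asymptotics in gaps go back to Alama, Deift and Hempel \cite{ADH} and Birman \cite{B}; see \cite{KS} for the history.

In the \emph{discrete} case the closest work is \cite{KS}, and we use its main theorem. Gao \cite{G} treated interior points of gaps on $\zd$ by means of the density of states. Estimates at the bottom of the spectrum on $\zd$ are due to Rozenblum and Solomyak \cite{RS} and to Bach, de Siqueira Pedra and Lakaev \cite{BPL}. The paper \cite{BPL} deals with Morse band functions. It gives two-sided semiclassical bounds, with $V$ replaced by $|x|^{d+5}V$ in the upper bound if $d\le2$. It also shows that decay slower than $|x|^{-2}$ produces infinitely many eigenvalues. Chen and Jia \cite{CJ} recently obtained Weyl limits for the weighted eigenvalue problem for the Laplacian on $\zd$. This overlaps with the case $H=\Delta$ on $\zd$ of our Corollary \ref{reg}.

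Gap edges on graphs can be \emph{degenerate}, and can even be attained on curves \cite{FK}. For operators $T(-i\nabla)+V$, Hoang, Hundertmark, Richter and Vugalter \cite{HHRV} showed that every point of non-integrability of $1/T$ creates a bound state. The case $p_2=0$ of Theorem \ref{main} is the counterpart of their result for gaps.

\pr Part 1) uses the piecewise polynomial approximation of Birman and Solomyak \cite{BS}, adapted to the singularities of $w$. Part 3) uses wave packets. In part 2) the order of growth is found by counting the balls on which $w$ has a large mean. This is the idea of Fefferman and Phong \cite{F} and of Kerman and Sawyer \cite{KeS}, applied in the quasimomentum variable. The existence of $D$ is proved by the method of moments, and the moments converge because the band functions are subanalytic. For this we prove a quadrature formula, which is a variant of the integration theorem of Lion and Rolin \cite{LR}, \cite{CLR}.

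\pr We write $\T^d=\R^d/2\pi\zd$ and $\langle n\rangle=1+|n|$. The ball in $\T^d$ with centre $k$ and radius $r$ is $B(k,r)$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. For a compact self-adjoint operator $T$, $n(s,T)$ is the number of its eigenvalues greater than $s>0$. The Schatten norms are denoted by $\|\cdot\|_\kappa$.

The results are stated in \S1. Definable integrals and the operator estimates are the subject of \S2. The proofs are completed in \S3.

\section{Main result}

\pr{\bf The unperturbed operator.} The setting is that of \cite{KS}. Take a connected, locally finite, $\zd$-periodic graph in $\R^d$ with vertex set $X$; multiple edges are allowed. Let $H=\Delta+Q$ in $\ell_2(X)$, where $\Delta u(x)=\sum_{y\sim x}(u(x)-u(y))$ and $Q$ is real and periodic. If a period cell contains $\nu$ vertices, we identify $\ell_2(X)$ with $\ell_2(\zd;\C^\nu)$. Then (see \cite{KSa})
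\[
H=\Phi^*h(k)\Phi,\qquad (\Phi u)(k)=(2\pi)^{-d/2}\sum_{n\in\zd}e^{-ink}u(n),
\]
where $h$ is a Hermitian matrix function, real analytic on $\T^d$. Its eigenvalues $E_1(k)\le\dots\le E_\nu(k)$ are the band functions.

Let $(\Lambda_+,\Lambda_-)$ be a gap, possibly semi-infinite, and let $\Lambda=\Lambda_\pm$ be a finite edge. Let $E$ be the band function adjacent to the gap on that side, so that $\Lambda_+=\max E$ or $\Lambda_-=\min E$. Put
\[
w(k)=|\Lambda-E(k)|^{-1}\in(0,+\infty],\qquad \mu(U)=\int_Uw\,dk .
\]
In particular $w\equiv+\infty$ if the band is flat.

\pr{\bf The perturbation.} Let $p>0$ and $\alpha=d/p$. We assume that
\begin{equation}\label{V}
0\le V(x)=|x|^{-\alpha}\big(\vartheta(x/|x|)+o(1)\big),\quad|x|\to\infty,\qquad\vartheta\in C(\mathbb S^{d-1}),\quad\vartheta\not\equiv0 .
\end{equation}
In $\ell_2(\zd;\C^\nu)$ the potential becomes a diagonal matrix $V(n)$ with the same scalar asymptotics. For $\lambda$ in the gap put
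\begin{gather*}
N_\pm(\lambda,\tau)=\sum_{0<t<\tau}\dim\ker(H\pm tV-\lambda),\\
\Gamma_p^\pm(\lambda)=\frac1{d(2\pi)^d}\sum_{j=1}^\nu\int_{\T^d}(\lambda-E_j(k))_\pm^{-p}\,dk\int_{\mathbb S^{d-1}}\vartheta^p\,dS ,
\end{gather*}
where a term is omitted if $\pm(\lambda-E_j)<0$. Both quantities increase as $\lambda\to\Lambda_\pm$. We define them at $\Lambda_\pm$ as limits, which may be infinite.

\begin{Th}[{\cite[Theorem 1.5]{KS}}]\label{KSth}
Formula \eqref{weyl} holds for all $\lambda\in(\Lambda_+,\Lambda_-)$. It holds for $\lambda=\Lambda_\pm$ if $w\in L_\varkappa(\T^d)$, where $\varkappa=p$ for $p>1$, $\varkappa=1$ for $p<1$, and $\varkappa>1$ for $p=1$.
\end{Th}

\pr{\bf Critical exponents.} Let $Z$ be the set of points of $\T^d$ in no neighbourhood of which $w$ is integrable. If $Z$ is finite, put
\[
M(r)=\begin{cases}\sup_k\mu(B(k,r)),&Z=\varnothing,\\ \mu\{k:r\le\dist(k,Z)<2r\},&Z\ne\varnothing,\end{cases}
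\qquad \alpha_0=d-\lim_{r\to0}\frac{\log M(r)}{\log r}.
\]
Define $p_1$ and $p_2$ as follows:
\begin{itemize}
\item[(a)] if $Z=\varnothing$, then $p_1=\sup\{\sigma:w\in L_\sigma\}$ and $p_2=d/\alpha_0$;
\item[(b)] if $Z$ is finite and nonempty, then $p_1=p_2=d/\alpha_0$;
\item[(c)] if $Z$ is infinite, then $p_1=p_2=0$.
\end{itemize}

\begin{Prop}\label{expo}
In cases {\rm(a)} and {\rm(b)} the limit defining $\alpha_0$ exists, and for small $r$
\begin{equation}\label{M}
c\,r^{d-\alpha_0}\le M(r)\le C\,r^{d-\alpha_0}|\log r|^C .
\end{equation}
In case {\rm(a)} we have $1<p_1\le p_2\le d/2$ and $w\notin L_{p_1}$. In case {\rm(b)} we have $\alpha_0\ge\max(d,2)$.
\end{Prop}

In case (a) we also introduce, for $z=(k,r)\in\Omega:=\T^d\times(0,1)$,
\begin{equation}\label{adef}
a(z)=r^{\alpha-d}\mu(B(k,r)),\qquad d\rho(z)=r^{-d-1}\,dk\,dr .
\end{equation}

\pr{\bf Main result.}

\begin{Th}\label{main}
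Let $V$ satisfy \eqref{V}, let $\Lambda_\pm$ be any finite edge of a gap, and put $N(\tau)=N_\pm(\Lambda_\pm,\tau)$.

{\rm1)} If $p<p_1$, then $\Gamma_p^\pm(\Lambda_\pm)<\infty$ and
\[
N(\tau)=\tau^p\big(\Gamma_p^\pm(\Lambda_\pm)+o(1)\big),\qquad\tau\to+\infty .
\]

{\rm2)} If $p_1\le p<p_2$, then there are $q\ge p$ and $m\ge0$, with $(q,m)\ne(p,0)$, and a number $D\in(0,\infty)$ such that
\[
N(\tau)=\tau^q(\log\tau)^m\big(D+o(1)\big),\qquad\tau\to+\infty .
\]
The exponents are determined by the relation $\rho\{a>s\}\asymp s^{-q}|\log s|^m$, $s\to0$. The coefficient $D$ depends on $V$ only through $p$ and $\vartheta$.

{\rm3)} If $p>p_2$, then $N(\tau)=\infty$ for all $\tau>0$. If $p=p_2$, then $N(\tau)=\infty$ for all sufficiently large $\tau$.
\end{Th}

\begin{Cor}\label{crit}
The following are equivalent:

{\rm(i)} $\liminf_{\tau\to\infty}\tau^{-p}N(\tau)<\infty$;

{\rm(ii)} \eqref{weyl} holds at the edge with a finite coefficient;

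{\rm(iii)} either $p\ge1$ and $w\in L_p$, or $p<1$ and $\int_{\T^d}w(k)\dist(k,Z')^{d/p-d}dk<\infty$ for some finite nonempty set $Z'$.
\end{Cor}

At an edge that is regular in the sense of \cite{KS}, $E$ attains the value $\Lambda$ at finitely many points, each a nondegenerate extremum. The bottom of $\sigma(H)$ is always regular; see \cite[\S1]{KS}.

\begin{Cor}\label{reg}
Let $d\ge1$, and let the edge be regular. If $p<d/2$, then \eqref{weyl} holds at the edge. If $p\ge d/2$, then $N(\tau)=\infty$ for large $\tau$.
\end{Cor}

\noindent{\bf Comments.} $\bullet$ In \cite{KS} the first assertion of Corollary \ref{reg} is proved for $d\ge3$.

\noindent$\bullet$ Apart from Theorem \ref{KSth}, the proof uses only the analyticity of $h$.

\noindent$\bullet$ Examples are easy to construct. Let $P(k)=\sum P_ne^{ink}\ge0$ be a trigonometric polynomial that has a zero and whose coefficients are nonnegative integers. Join distinct points $n,n'\in\zd$ by $P_{n-n'}$ edges. Then $H=\Delta$ has the symbol $P(0)-P(k)$, and $w=1/P$ at the top of the spectrum. Below, $c_j=2+2\cos k_j$ and $y_j=k_j-\pi$.

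\noindent$\bullet$ Let $d=2$ and $P=c_1+c_2^2$. Then $w\asymp(y_1^2+y_2^4)^{-1}$ and $M(r)\asymp r^{-1}$, so $p_1=p_2=2/3$. On the other hand, $w\in L_p$ for all $p<3/4$. Thus for $2/3\le p<3/4$ the Weyl coefficient is finite, but $N(\tau)=\infty$ for large $\tau$.

\noindent$\bullet$ Let $d=4$ and $P=(c_1+c_2+c_3)(1+c_4)$. With $y'=(y_1,y_2,y_3)$ we have $w\asymp|y'|^{-2}$ and $a\asymp r^\alpha(r+|y'|)^{-2}$. Hence $p_1=3/2$ and $p_2=2$. Computing $\rho\{a>s\}$, we obtain
\[
N(\tau)\sim D\tau^{3/2}\log\tau\quad(p=3/2),\qquad N(\tau)\sim D\tau^{p/(4-2p)}\quad(3/2<p<2).
\]

\noindent$\bullet$ The coefficient $D$ is obtained as a limit. We do not have a closed formula for it.

\section{Preliminaries}

We use without comment the inequality $n(s+t,T+T')\le n(s,T)+n(t,T')$, and the bound $n(s,T)\le s^{-\kappa}\|T\|_\kappa^\kappa$.

\pr{\bf Definable functions and their integrals.} The word \emph{definable} refers to the structure $\R_{\rm an}^{\R}$, that is, the real field with restricted analytic functions and all powers $t\mapsto t^\sigma$, $t>0$, $\sigma\in\R$. The class of definable functions is closed under algebraic operations, composition, and suprema over definable families. Functions on $\T^d$ are regarded as functions on $[-\pi,\pi)^d$. The entries of $h$, the band functions and the spectral projections of $h$ are definable. We need three known facts.

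\smallskip\noindent(D1) \cite{M}. The structure is o-minimal, so it has cell decomposition. A definable function of one variable either vanishes near $t=+0$ or is asymptotic there to a nonzero multiple of a power $t^\sigma$.

\noindent(D2) \cite[Theorem 2.1]{DS}. Let $f_j(x,y)$, $x\in\R^l$, $y\in\R$, be finitely many definable functions, and let $\delta>0$. Then $\R^{l+1}$ is covered by finitely many definable sets, on each of which $y\ne\theta(x)$ and
\[
f_j(x,y)=c_j(x)\,|y-\theta(x)|^{\sigma_j}\,U_j(x,y),\qquad|U_j-1|<\delta .
\]
Here $\theta$, $c_j$ and $U_j$ are definable, and $\sigma_j\in\R$.

\noindent(D3) \cite{DMM}. The larger structure $\R_{\rm an,exp}$, in which $\log$ is definable, is o-minimal. So a function of one variable that is definable in it has a finite or infinite limit at $+0$.

\smallskip
A \emph{log-monomial} is a finite product $\gamma\prod_i\log\gamma_i$ with definable $\gamma\ge0$ and $\gamma_i\ge e$. By (D1), in one variable each $\log\gamma_i(t)$ is either bounded or $\asymp|\log t|$ as $t\to0$. Hence a finite sum of log-monomials either vanishes for small $t$ or satisfies
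\begin{equation}\label{onevar}
\textstyle\sum\gamma\prod_i\log\gamma_i\asymp t^\sigma|\log t|^j,\qquad\sigma\in\R,\quad j\in\{0,1,2,\dots\}.
\end{equation}
The same holds as $t\to\infty$.

Let $\F_K$ be the class of positive functions $F(L)$ of finitely many positive variables $L_j$ such that
\[
F(L')\le F(L)\max\{1,\max_jL'_j/L_j\}^K\qquad\text{for all }L,L'.
\]

\begin{Lem}\label{quad}
Let $g\ge0$ and finitely many $f_j\ge e$ be definable functions of $(x,y)\in\R^l\times\R^b$. Suppose that $\int g(x,y)\,dy<\infty$ for all $x$, and put $L=(\log f_j)_j$. For any $K>0$ and $\eta\in(0,1/2]$ there are finitely many log-monomials $\omega_\iota(x)$ and definable maps $y_\iota(x)$ with the following property. For all $x$ and all $F\in\F_K$,
\[
\Big|\int g\,F(L)\,dy-\Sigma\Big|\le\eta\,\Sigma,\qquad\text{where }\ \Sigma=\sum_\iota\omega_\iota(x)\,F\big(L(x,y_\iota(x))\big).
\]
\end{Lem}

\begin{proof}
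Let $b=1$. Apply (D2) to $g$ and the $f_j$ with a small $\delta$, and then decompose into cells. It suffices to treat one cell on which $g>0$ and whose fibres are the intervals $\{\theta(x)\pm e^u:u_-(x)<u<u_+(x)\}$. Here each $e^{u_\pm}$ is definable or identically $+\infty$.

Up to factors $1+O(\delta)$, the measure $g\,dy$ equals $c(x)e^{\sigma u}du$, and $L_j$ equals $\tilde L_j(u)=\log c_j(x)+\sigma_ju\ge1/2$. So, with a relative error $O(\delta)$, we may replace $F(L)$ by $f(u)=F(\tilde L(u))$, both in the integral and at the nodes. All estimates below are uniform in $x$ and $F$.

Let $\sigma>0$; the case $\sigma<0$ is symmetric. Then $u_+<\infty$, and $f(u')\le f(u)(1+C|u-u'|)^K$. Hence, for a large constant $\Theta$, restricting the integral to $J=(\max(u_-,u_+-\Theta),u_+)$ causes a relative error at most $\delta$. Divide $J$ into $N$ equal parts. On each part $e^{\sigma u}f$ has relative oscillation $O(\Theta/N)$. So the midpoint rule has relative error at most $\delta$ for large $N$.

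Let $\sigma=0$. Then $J=(u_-,u_+)$ is bounded. Since $\tilde L_j$ is affine and positive on $J$,
\[
f(u')\le f(u)\big(1+|u-u'|/\dist(u,\partial J)\big)^K .
\]
Let $u_0$ be the centre of $J$. Then $f\le2^Kf(u_0)$ on $J$, and $f\ge2^{-K}f(u_0)$ on the middle half of $J$. Again divide $J$ into $N$ equal parts. The parts that come within $\delta|J|$ of an endpoint contribute a fraction $O(\delta+1/N)$ to the integral and to the midpoint sum. On the other parts the relative oscillation of $f$ is $O(1/(\delta N))$. So the midpoint rule has relative error $O(\delta)$ for large $N$.

In both cases the nodes $e^{u}$ are products of powers of definable functions, and the weights are $c(x)e^{\sigma u}|J|/N$. The length $|J|$ is the logarithm of a definable function. It is itself definable where it is bounded by a constant, and it is an admissible logarithmic factor where $|J|\ge1$. This settles the case $b=1$.

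For $b>1$ we integrate first in $y_b$. The analysis above shows that the set where $\int g\,dy_b=\infty$ is definable. Its sections have measure zero, and we put $g=0$ over it. Each weight obtained has the form $\gamma$ or $\gamma\log\gamma_1$, with $\gamma\le2\int g\,dy_b$. We regard $\log\gamma_1$ as an additional variable of $F$, which replaces $K$ by $K+1$, and apply the induction hypothesis to $\gamma$.
\end{proof}

\begin{Cor}\label{limit}
Let $g(s,\ell,y)\ge0$ be definable and integrable in $y$ for all $s,\ell$. Let $\sigma,m\in\R$. If $s^{\sigma}|\log s|^{-m}\int g(s,|\log s|,y)\,dy$ is bounded as $s\to+0$, then it has a limit.
\end{Cor}

\begin{proof}
By Lemma \ref{quad} with $F=1$, this function is within a factor $1\pm\eta$ of a function definable in $\R_{\rm an,exp}$. Apply (D3) and let $\eta\to0$.
\end{proof}

\pr{\bf Estimates for a weight with finitely many singular points.} Let $Z\subset\T^d$ be finite and nonempty, and let $U_j=\{k:2^{-j}\le\dist(k,Z)<2^{1-j}\}$, $j\in\mathbb Z$. Put
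\[
b_j(\omega)=2^{-j(\alpha-d)}\int_{U_j}\omega\,dk .
\]

\begin{Prop}\label{taylor}
Suppose that $\int_{U_j}w\,dk\le C2^{j\gamma}$ with $0\le\gamma<\alpha-d$. Let $\omega$ be a bounded function with $0\le\omega\le w$, and let $Y=\omega^{1/2}\Phi\langle n\rangle^{-\alpha/2}$. Then
\[
n(s,Y^*Y)\le Cs^{-p}\sum_jb_j(\omega)^p+C|\log s|,\qquad0<s<1/2,
\]
where $C$ does not depend on $\omega$.
\end{Prop}

\begin{proof}
For any operator $Y_0$ of finite rank, $n(s,Y^*Y)\le\operatorname{rank}Y_0+s^{-1}\|Y-Y_0\|_2^2$. We construct $Y_0$ by approximating the factor $e^{-ink}$ in the kernel of $Y$.

Fix $\beta$ with $\gamma<2\beta<\alpha-d$. In the set $\{\dist(k,Z)<2^{-j_1}\}$ replace $e^{-ink}$ by its Taylor polynomial of degree $\lceil\beta\rceil-1$ at the nearest point of $Z$. This gives an operator of rank at most $C$. The error is at most $C(|n|\dist(k,Z))^\beta$, and $\sum\langle n\rangle^{2\beta-\alpha}<\infty$. So the contribution to $\|Y-Y_0\|_2^2$ is at most $C2^{-j_1(2\beta-\gamma)}$. This is at most $s$ for some $j_1\le C|\log s|$.

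Now let $j\le j_1$ and $b_j=b_j(\omega)$. Put $N_j=1+\lfloor(b_j/s)^{1/\alpha}\rfloor$ and $\delta=2^{-j}/N_j$. Split $U_j$ into at most $CN_j^d$ sets of diameter at most $\delta$. Fix an integer $J>(\alpha-d)/2$. On each of these sets replace $e^{-ink}$ by a Taylor polynomial of degree $J-1$ if $|n|\le1/\delta$, and by $0$ otherwise. The rank is at most $CN_j^d\le C(1+(b_j/s)^p)$. The contribution to $\|Y-Y_0\|^2_2$ is at most
\[
C\int_{U_j}\omega\,dk\,\sum_n\langle n\rangle^{-\alpha}\min(1,\delta|n|)^{2J}\le C\delta^{\alpha-d}\int_{U_j}\omega\,dk=Cb_jN_j^{d-\alpha}\le Cs\,(b_j/s)^p .
\]
It remains to sum over the $O(|\log s|)$ nonempty sets $U_j$ with $j\le j_1$.
\end{proof}

\pr{\bf Estimates for an integrable weight.} Let $0<\alpha<d$. Let $A(k)\ge0$ be a $\nu\times\nu$ matrix function with $\|A(k)\|=w(k)$, where $w\in L_1$. We use the notation \eqref{adef}. For a bounded function $\varphi$ supported in $\{|\xi|\le1/4\}$ and $z=(k,r)$, put $\varphi_z(k')=\varphi((k'-k)/r)$. For $\G\subset\Omega$ let $S(\G)$ be the operator in $L_2(\T^d;\C^\nu)$ with the quadratic form
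\[
(S(\G)u,u)=\int_\G r^{\alpha-d}\,\Big|\int_{\T^d}\overline{\varphi_z}\,A^{1/2}u\,dk'\Big|^2d\rho(z).
\]

We decompose $\Omega$ into boxes. Fix a power of two $R_*\ge16\pi\sqrt d$. For $R=R_*,2R_*,4R_*,\dots$ partition $\T^d$ into cubes $I$ of side $2\pi/R$ with centres $k_I\in(2\pi/R)\zd$. Put
\[
r_I=R_*/R,\qquad W_I=I\times[r_I/2,r_I),\qquad B_I=B(k_I,5r_I/16).
\]
The boxes $W_I$ partition $\Omega$, and they all have the same $\rho$-measure. Since $\operatorname{diam}I\le r_I/8$,
\begin{equation}\label{box}
\supp\varphi_z\subset B_I\subset B(k,r)\subset B(k_I,2r_I),\qquad z=(k,r)\in W_I .
\end{equation}

\begin{Prop}\label{schatten}
We have $\|S(\G)\|_1\le C\int_\G a\,d\rho$. If $a\le s$ on $\G$, then for every integer $\kappa\ge2$
\begin{equation}\label{Sk}
\|S(\G)\|_\kappa\le C\kappa\Big(\int_\Omega\min(a,s)^\kappa d\rho\Big)^{1/\kappa}.
\end{equation}
The constant $C$ does not depend on $\kappa$, $s$ or $\G$.
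\end{Prop}

\begin{proof}
The first bound follows by computing the trace. For the second we may assume, by monotone convergence, that the set $\mathcal B$ of cubes $I$ with $W_I\cap\G\ne\varnothing$ is finite. The nonzero eigenvalues of $S(\G)$ are those of the integral operator in $L_2(\G,\rho;\C^\nu)$ with kernel
\begin{equation}\label{gram}
(rr')^{(\alpha-d)/2}\int_{\T^d}\overline{\varphi_z}\,\varphi_{z'}\,A\,dk'' .
\end{equation}
Write this operator as a block matrix indexed by $I,I'\in\mathcal B$. The Hilbert--Schmidt norm of a block is at most $C(r_Ir_{I'})^{(\alpha-d)/2}\mu(B_I\cap B_{I'})$. Let $G_i$, $i\ge0$, consist of the blocks with $r_{I'}=2^{-i}r_I$. Then $\|S(\G)\|_\kappa\le2\sum_i\|G_i\|_\kappa$.

Fix $i$, and put $\delta=2^{-i(d-\alpha)}$ and $\beta_I=r_I^{\alpha-d}\mu(B_I)$. In row $I$ of $G_i$ put $x_{I'}=r_{I'}^{\alpha-d}\mu(B_I\cap B_{I'})$. Then $x_{I'}\le\beta_{I'}$. Balls $B_{I'}$ of one size have bounded overlap, so $\sum x_{I'}\le C\beta_I/\delta$. By H\"older's inequality, the squared Hilbert--Schmidt norm of the row is at most
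\[
C\delta\sum x_{I'}^2\le C\delta\Big(\sum x_{I'}\Big)^{\frac{\kappa-2}{\kappa-1}}\Big(\sum x_{I'}^\kappa\Big)^{\frac1{\kappa-1}}\le C\delta^{\frac1{\kappa-1}}\Big(\beta_I^\kappa+\sum\beta_{I'}^\kappa\Big)^{2/\kappa}.
\]
The sums are over the columns $I'$ that occur in this row, that is, those with $B_I\cap B_{I'}\neq\varnothing$.

If a column occurs in two rows, the corresponding cubes have the same size and their centres are within $2r_I$ of each other. Hence the rows split into at most $C$ classes, and in each class they form an orthogonal direct sum. Since $\|\cdot\|_\kappa\le\|\cdot\|_2$, we obtain
\[
\|G_i\|_\kappa\le C\,2^{-i(d-\alpha)/(2\kappa-2)}\Big(\sum_{I\in\mathcal B}\beta_I^\kappa\Big)^{1/\kappa}.
\]
Summation over $i$ gives the factor $C\kappa$. Finally, \eqref{box} shows that $\beta_I\le C\min(a(z),s)$ for all $I\in\mathcal B$ and $z\in W_I$.
\end{proof}

Suppose that the right side of \eqref{Sk} is finite. Then \eqref{gram} gives, with $z_{\kappa+1}=z_1$,
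\begin{equation}\label{trace}
\Tr S(\G)^\kappa=\int_{\G^\kappa}\int_{(\T^d)^\kappa}\tr\big(A(k_1')\cdots A(k_\kappa')\big)\prod_{j=1}^\kappa r_j^{\alpha-d}\,\overline{\varphi_{z_j}(k_j')}\,\varphi_{z_{j+1}}(k_j')\,dk_j'\,d\rho(z_j).
\end{equation}
The modulus of the integrand is at most $\nu$ times the integrand for the scalar operator built from $|\varphi|$ and $w$. Proposition \ref{schatten} applies to that operator as well. So the integral of the modulus is at most $\nu$ times the $\kappa$th power of the right side of \eqref{Sk}. This also justifies the passage in \eqref{trace} from finitely many boxes to a general $\G$.

\section{Proof of Theorem \ref{main} and its corollaries}

The two signs are treated in the same way, with $h$ replaced by $-h$. We take $\Lambda=\Lambda_+$ and omit the index $+$.

\pr{\bf Preliminary remarks.} Let $P(k)$ be the spectral projection of $h(k)$ for $(-\infty,\Lambda]$. It is smooth in $k$ because of the gap. For $\lambda$ in the gap put
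\[
A_\lambda=(\lambda-h)^{-1}P,\qquad T_\lambda=V^{1/2}\Phi^*A_\lambda\Phi V^{1/2}.
\]
These increase as $\lambda\downarrow\Lambda$. Where $w<\infty$, the matrix $A=\lim A_\lambda$ satisfies $\|A\|=w\le\tr A$. The Birman--Schwinger principle \cite[Proposition 1.2]{KS} gives
\begin{equation}\label{BS}
N(\lambda,\tau)=n\big(\tau^{-1},V^{1/2}(\lambda-H)^{-1}V^{1/2}\big)=n(\tau^{-1},T_\lambda-T'_\lambda),
\end{equation}
where $0\le T'_\lambda\le CV$ uniformly for $\lambda$ near $\Lambda$.

\begin{proof}[Proof of Proposition \ref{expo}]
Choose $k_0$ and a unit vector $\xi_0$ with $h(k_0)\xi_0=\Lambda\xi_0$, and put $\xi(k)=P(k)\xi_0/|P(k)\xi_0|$. Near $k_0$ the function $(h\xi,\xi)$ is smooth, does not exceed $E$, and attains its maximum $\Lambda$ at $k_0$. Hence
\begin{equation}\label{quadr}
w(k)\ge c|k-k_0|^{-2}.
\end{equation}
In particular $k_0\in Z$ if $d\le2$.

In case (b), Lemma \ref{quad} and \eqref{onevar} give \eqref{M}. Since $\sum_{j\ge0} M(2^{-j})=\infty$, we have $\alpha_0\ge d$. If $d=1$, then \eqref{quadr} gives $\alpha_0\ge2$.

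In case (a), the same lemma gives $\operatorname{mes}\{w>t\}\asymp t^{-\sigma}(\log t)^j$ as $t\to\infty$, with $j\ge0$. Hence $p_1=\sigma$ and $w\notin L_{p_1}$. Since $w\in L_1$, we have $p_1>1$.

The lemma also gives $\mu(B(k,r))\asymp\sum_i\gamma_i\prod_{j\in J_i}\log f_j$ with definable $\gamma_i(k,r)\ge0$ and $f_j(k,r)\ge e$. By (D1), $\sup_k\sum_i\gamma_i(k,r)\asymp r^{\sigma'}$ for some $\sigma'$, so $M(r)\ge cr^{\sigma'}$. The function
\[
r\mapsto\sup_k\ \inf_{k'\in B(k,r/2)}\ \max_jf_j(k',r)
\]
is definable. It is finite, because finitely many balls of radius $r/2$ cover $\T^d$. So it is $O(r^{-C})$. Since $B(k,r/2)\subset B(k',r)$, it follows that $M(r/2)\le Cr^{\sigma'}|\log r|^C$. This proves \eqref{M}.

Finally, \eqref{quadr} gives $\alpha_0\ge2$. H\"older's inequality gives $M(r)\le Cr^{d-d/\sigma''}$ for $1<\sigma''<p_1$, whence $p_1\le p_2$.
\end{proof}

\pr{\bf The case $p<p_1$.} In case (a) we have $w\in L_\varkappa$ for every $\varkappa<p_1$, and $p_1>1$. So Theorem \ref{KSth} applies.

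Consider case (b). Then $\alpha>\alpha_0$, and Proposition \ref{taylor} applies with any $\gamma\in(\alpha_0-d,\alpha-d)$. In particular $\sum b_j(w)^p<\infty$.

Let $\Lambda<\lambda<\lambda_0=\Lambda+\eps$ with $\eps$ small, and put $\omega_\eps=w\min(1,\eps w)$. The matrix $(\lambda-h)^{-1}-(\lambda_0-h)^{-1}$ is bounded in $k$. Its eigenvalues satisfy
\[
0\le\frac{\lambda_0-\lambda}{(\lambda-E_j)(\lambda_0-E_j)}\le C\omega_\eps .
\]
Indeed, the bound holds with $C=1$ if $E_j\le\Lambda$. The other eigenvalues are $O(\eps)$, while $w\ge c$.

Since $V\le C\langle n\rangle^{-\alpha}$, formula \eqref{BS} and Proposition \ref{taylor} give, for $\eta\in(0,1)$ and large $\tau$,
\[
N(\lambda,\tau)\le N\Big(\lambda_0,\frac\tau{1-\eta}\Big)+C\Big(\frac\tau\eta\Big)^p\sum_jb_j(\omega_\eps)^p+C\log\frac\tau\eta .
\]
The right side does not depend on $\lambda$. Letting $\lambda\downarrow\Lambda$ and using Theorem \ref{KSth} at $\lambda_0$, we get
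\[
\limsup_{\tau\to\infty}\tau^{-p}N(\tau)\le(1-\eta)^{-p}\,\Gamma_p(\lambda_0)+C\eta^{-p}\sum_jb_j(\omega_\eps)^p<\infty .
\]
By monotonicity in $\lambda$, we also have $\liminf\tau^{-p}N(\tau)\ge\Gamma_p(\Lambda)$. Hence $\Gamma_p(\Lambda)<\infty$. By dominated convergence, $\sum b_j(\omega_\eps)^p\to0$ as $\eps\to0$. Letting $\eps\to0$ and then $\eta\to0$ proves part 1). \hfill$\square$

\pr{\bf The case $p\ge p_2$.} Since $\vartheta\not\equiv0$, there is an open cone $\mathcal K\subset\R^d\setminus\{0\}$ in which $V(n)\ge c|n|^{-\alpha}$ for large $|n|$. Fix a nonzero function $0\le\chi\in C_0^\infty(\mathcal K)$ supported in a ball of radius $1/(4R_*)$. Put
\[
u_{k_0,R}(n)=e^{ik_0n}\chi(n/R).
\]
For large $R$ and every $J$,
\begin{equation}\label{packet}
\begin{aligned}
|\Phi u_{k_0,R}(k)|&\ge cR^d\qquad\text{if }|k-k_0|\le2R_*/R,\\
|\Phi u_{k_0,R}(k)|&\le C_JR^d(1+R|k-k_0|)^{-J}.
\end{aligned}
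\end{equation}
The first bound holds because the phases in the sum vary by at most $1$. The second follows by summation by parts. We write $\mathbf e_1,\dots,\mathbf e_\nu$ for the standard basis of $\C^\nu$.

Suppose that $N(\tau)<\infty$. Put $\mathfrak t[f]=\sup_\lambda(T_\lambda f,f)$, and let $\mathcal D$ be the linear space on which $\mathfrak t$ is finite. We claim that $\mathcal D$ has finite codimension, and that
\begin{equation}\label{ess}
\limsup\mathfrak t[f_i]\le2\tau^{-1}\limsup\|f_i\|^2\qquad\text{whenever }f_i\in\mathcal D,\ f_i\to0\text{ weakly}.
\end{equation}

By \eqref{BS}, $n(2/\tau,T_\lambda)\le N_1:=N(\tau)+n(1/\tau,CV)$. So $T_\lambda\le2/\tau$ on the orthogonal complement of some orthonormal system $e_1^\lambda,\dots,e_{N_1}^\lambda$. Let $e_j$ be the weak limits of these vectors along a sequence $\lambda\downarrow\Lambda$, and let $\mathcal D_0=\{e_1,\dots,e_{N_1}\}^\perp$. For $f\in\mathcal D_0$ the vectors $f_\lambda=f-\sum(f,e_j^\lambda)e_j^\lambda$ converge to $f$ in norm. For $\lambda<\lambda'$ we have $(T_{\lambda'}f_\lambda,f_\lambda)\le2\|f\|^2/\tau$. Hence $\mathfrak t[f]\le2\|f\|^2/\tau$ on $\mathcal D_0$. Thus $\mathcal D$ is the orthogonal sum of $\mathcal D_0$ and a finite-dimensional space. The components of $f_i$ in the latter space tend to zero, and the claim follows.

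\emph{Case} (c). Consider the finitely supported scalar sequences $v$ whose support lies far out in $\mathcal K$. Those for which $V^{-1/2}v\mathbf e_l\in\mathcal D$ for all $l$ form a subspace of finite codimension. For such $v$ we have $\int|\Phi v|^2w\,dk<\infty$, so $\Phi v=0$ on $Z$. But $\mathcal K$ contains arbitrarily large cubes, so the functionals $v\mapsto\Phi v(k)$, $k\in Z$, are linearly independent. Since $Z$ is infinite, this is a contradiction.

\emph{Cases} (a) \emph{and} (b). Here $\alpha\le\alpha_0$. For small $r=1/R$, a covering argument and \eqref{M} give a point $k_0$ with $\mu(B(k_0,r/2))\ge cr^{d-\alpha_0}$. In case (b) we can also require $r\le\dist(k_0,Z)<2r$.

In case (a) put $v=u_{k_0,R}$. In case (b) define $v$ by
\[
\Phi v=R^{2J}\,\Pi\,\Phi u_{k_0,R},\qquad\Pi(k)=\prod_{\zeta\in Z}\Big(\sum_{j=1}^d\big(1-\cos(k_j-\zeta_j)\big)\Big)^J\asymp\dist(k,Z)^{2J},
\]
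where the integer $J$ is so large that $\Pi^2w\in L_1$. In both cases, for large $R$, the sequence $v$ is supported in the part of $\mathcal K$ where $|n|\asymp R$. By \eqref{packet}, $\|v\|^2\le CR^d$, and $|\Phi v|\ge cR^d$ on $B(k_0,r/2)$.

The vectors $f_l=R^{-(d+\alpha)/2}V^{-1/2}v\mathbf e_l$ belong to $\mathcal D$. They are bounded and tend weakly to $0$ as $r\to0$. Moreover,
\[
\sum_l\mathfrak t[f_l]=R^{-d-\alpha}\int|\Phi v|^2\tr A\,dk\ge c\,r^{\alpha-\alpha_0}.
\]
None of these constants depends on $\tau$. This contradicts \eqref{ess} for every $\tau$ if $\alpha<\alpha_0$, and for large $\tau$ if $\alpha=\alpha_0$. Part 3) is proved. \hfill$\square$

\pr{\bf The case $p_1\le p<p_2$: the distribution of $a$.} We are now in case (a), with $p>1$, $w\notin L_p$ and $\alpha_0<\alpha<d$. By \eqref{M}, $a(z)\le Cr^{\eps_0}$ for some $\eps_0>0$. Fix an integer $\kappa_0>d/\eps_0+1$. By Lemma \ref{quad},
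\begin{equation}\label{arep}
a\asymp\sum_ig_i\,\pi_i(L),\qquad\pi_i(L)=\prod_{j\in J_i}L_j,\qquad L_j=\log f_j,
\end{equation}
with finitely many definable functions $g_i\ge0$ and $f_j\ge e$ on $\Omega$.

Write $\ell=|\log s|$. The second assertion of the next lemma says that, on the sets that matter, each $L_j$ is either bounded or of order $\ell$.

\begin{Lem}\label{distr}
There are $q\in[p,\kappa_0)$ and $m\ge0$, with $(q,m)\ne(p,0)$, such that
\begin{equation}\label{rho}
\rho\{a>s\}\asymp\Psi(s):=s^{-q}\ell^m,\qquad s\to0 .
\end{equation}
Moreover, let $\mathcal E_K=(K,\ell/K)\cup(K\ell,\infty)$. Then for every $j$ and every $c_0>0$,
\begin{equation}\label{middle}
\lim_{K\to\infty}\ \limsup_{s\to0}\ \Psi(s)^{-1}\rho\{a>c_0s,\ L_j\in\mathcal E_K\}=0 .
\end{equation}
\end{Lem}

\begin{proof}
Put $\Omega_{i,t}=\{t<g_i\le2t\}$. Since $g_i\le Cr^{\eps_0}$, we have $\rho(\Omega_{i,t})\le Ct^{-d/\eps_0}$, and $\Omega_{i,t}=\varnothing$ for large $t$. The functions
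\[
F_{i,s,t}(L)=\min(1,t\pi_i(L)/s)^{\kappa_0}
\]
all lie in one class $\F_{K_*}$. By \eqref{arep},
\begin{equation}\label{Y}
Y(s):=\int_\Omega\min(1,a/s)^{\kappa_0}d\rho\asymp\sum_i\int_0^\infty\frac{dt}t\int_{\Omega_{i,t}}F_{i,s,t}(L)\,d\rho .
\end{equation}

Apply Lemma \ref{quad} to the inner integrals, with $x=t$. For $t$ less than some small $t_0$, each nonzero weight is $\asymp t^{-q_\iota}|\log t|^{m_\iota}$, with $q_\iota\le d/\eps_0$ and $m_\iota\ge0$. At the corresponding node, $\pi_i(L)\asymp|\log t|^{\sigma_\iota}$ with $\sigma_\iota\ge0$. The range $t\ge t_0$ contributes $O(1)$ to \eqref{Y}. In the range $t<t_0$, a node contributes a quantity comparable to
\begin{equation}\label{node}
\int_0^{t_0}t^{-q_\iota}|\log t|^{m_\iota}\min\big(1,t|\log t|^{\sigma_\iota}/s\big)^{\kappa_0}\,\frac{dt}t .
\end{equation}
Split this integral at $t=s\ell^{-\sigma_\iota}$. We find that it is $\asymp s^{-q_\iota}\ell^{\,m_\iota+q_\iota\sigma_\iota}$ if $q_\iota>0$, and $O(\ell^C)$ otherwise.

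Next, substitute $r=s^{1/\alpha}v$ in the integral defining $\rho\{a>s\}$. Lebesgue's differentiation theorem and Fatou's lemma give
\[
\liminf_{s\to0}s^p\rho\{a>s\}\ge c\int_{\T^d}w^p\,dk=\infty .
\]
Since $\rho\{a>s\}\le Y(s)$, we conclude that $Y\asymp\Psi$ with $q$ and $m$ as stated. This gives the upper bound in \eqref{rho}.

For fixed $K>1$ and small $s$, the set $\{a\le s/K\}$ contributes at most $K^{-\kappa_0}Y(s/K)\le CK^{q-\kappa_0}\Psi(s)$ to $Y(s)$. Taking $K$ large, we get $\rho\{a>s/K\}\ge c\Psi(s)$. This gives the lower bound in \eqref{rho}.

To prove \eqref{middle}, put
\[
\psi_1=\min\Big(1,\frac{L_j}K\Big),\qquad\psi_2=\min\Big(1,\frac{KL_j}{2\ell}\Big),\qquad\psi_3=\min\Big(1,\frac{L_j}{K\ell}\Big),
\]
and $\psi=2\psi_1-2\psi_2+\psi_3$. For $\ell>K^2$ we have $0\le\psi\le3$, and $\psi\ge1$ when $L_j\in\mathcal E_K$. Hence the measure in \eqref{middle} is at most
\[
C\sum_i\int_0^\infty\frac{dt}t\int_{\Omega_{i,t}}F_{i,s,t}\,\psi\,d\rho .
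\]
By \eqref{node}, the ranges $t>s^{1/2}$ and $t<s^2$ contribute $O(s^{-q/2}\ell^C)$ and $O(s^{\kappa_0-2q}\ell^C)$. Both are $o(\Psi)$.

For $s^2\le t\le s^{1/2}$ we use Lemma \ref{quad} with accuracy $\eta$. The functions $F_{i,s,t}$ and $F_{i,s,t}\psi_l$, $l=1,2,3$, lie in $\F_{K_*+1}$, so the same nodes serve for all of them, and the nodes do not depend on $K$ or $s$. At each node, either $L_j\le C_\eta$ or $c_\eta\ell\le L_j\le C_\eta\ell$. In both cases $\psi\le3C_\eta/K$ at the node, provided $K\ge2/c_\eta$ and $s$ is small. Therefore
\[
\int_{\Omega_{i,t}}F_{i,s,t}\,\psi\,d\rho\le2\Big(\frac{3C_\eta}K+5\eta\Big)\int_{\Omega_{i,t}}F_{i,s,t}\,d\rho .
\]
By \eqref{Y}, the upper limit in \eqref{middle} is at most $C(C_\eta/K+\eta)$, where $C$ does not depend on $\eta$ or $K$. Let $K\to\infty$ and then $\eta\to0$.
\end{proof}

Since $1<q<\kappa_0$ and $a$ is bounded, \eqref{rho} implies that for small $s$
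\begin{equation}\label{tails}
\int_{\{a>s\}}a\,d\rho\le Cs\Psi(s),\qquad\int_\Omega\min(a,s)^\kappa d\rho\le Cs^\kappa\Psi(s)\quad(\kappa\ge\kappa_0),
\end{equation}
with $C$ independent of $\kappa$.

\pr{\bf The case $p_1\le p<p_2$: existence of the limit.} We use the operators $S(\G)$ of \S2, with $A=\lim A_\lambda$. This matrix function is definable; on the null set where $w=\infty$ we put $A=0$.

\begin{Lem}\label{exist}
If $\varphi$ is definable and $S=S(\Omega)$, then $n(s,S)/\Psi(s)$ has a finite limit as $s\to0$.
\end{Lem}

\begin{proof}
Write $S=S(\{a>s\})+S(\{a\le s\})$. Proposition \ref{schatten} and \eqref{tails} give $n(2s,S)\le C\Psi(s)$. So the upper and lower limits $\overline D$ and $\underline D$ of $n(s,S)/\Psi(s)$ are finite. Fix $\eps>0$.

\emph{Truncation.} Since $1<q<\kappa_0$, the same estimates give a number $K_0$ such that, for small $s$,
\[
\|S(\{a>K_0s\})\|_1\le\eps s\Psi(s),\qquad\|S(\{a\le s/K_0\})\|_{\kappa_0}^{\kappa_0}\le\eps s^{\kappa_0}\Psi(s).
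\]
Let $\mathcal R_s$ be the set of $z$ at which each $f_j$ satisfies either $f_j\le e^K$ or $s^{-1/K}\le f_j\le s^{-K}$. By \eqref{middle}, we can fix $K$ so that, for small $s$,
\[
\big\|S\big(\{s/K_0<a\le K_0s\}\setminus\mathcal R_s\big)\big\|_1\le\eps s\Psi(s).
\]
Put $\hat L_j=1$ where $f_j\le e^K$, and $\hat L_j=\ell$ elsewhere. Put $\hat a=\sum_i g_i\pi_i(\hat L)$. On $\mathcal R_s$ we have $K_1^{-1}a\le\hat a\le K_1a$, with $K_1$ independent of $s$. Define
\[
\G_s=\{z\in\mathcal R_s:\ \hat a(z)\le K_0K_1s\}.
\]
This set has three properties. First, $a\le K_0K_1^2s$ on $\G_s$. Second, $\G_s$ belongs to a definable family if $s$ and $\ell$ are regarded as independent parameters. Third, $\G_s\supset\mathcal R_s\cap\{a\le K_0s\}$. The last property gives
\begin{equation}\label{trunc}
S(\G_s)\le S\le S(\G_s)+S'+S'',\qquad\|S'\|_1\le2\eps s\Psi(s),\quad\|S''\|_{\kappa_0}^{\kappa_0}\le\eps s^{\kappa_0}\Psi(s).
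\end{equation}

\emph{Moments.} For $\kappa\ge\kappa_0$ put
\[
m_\kappa(s)=\Psi(s)^{-1}s^{-\kappa}\Tr S(\G_s)^\kappa .
\]
By \eqref{Sk} and \eqref{tails}, $m_\kappa(s)\le(C\kappa)^\kappa$, where $C$ does not depend on $\kappa$ or $s$.

Write the real part of the integrand in \eqref{trace}, for $\G=\G_s$, as the difference of its positive and negative parts. Each part is definable in $(s,\ell)$ and the integration variables. Each is integrable for all $(s,\ell)$, since the integral \eqref{trace} converges absolutely even for $\G=\Omega$. For $\ell=|\log s|$ the integral of each part is $O(s^\kappa\Psi(s))$, by the remark after \eqref{trace}. So Corollary \ref{limit} shows that $m_\kappa(s)$ has a limit as $s\to0$.

Let $x_i$ be the eigenvalues of $s^{-1}S(\G_s)$. The numbers $m_\kappa(s)$, $\kappa\ge\kappa_0$, are the moments of the finite measure $\Psi(s)^{-1}\sum_ix_i^{\kappa_0}\delta_{x_i}$. Their limits satisfy Carleman's condition, so these measures converge weakly as $s\to0$. Hence $n(xs,S(\G_s))/\Psi(s)$ converges for all but countably many $x>0$.

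Given $\eta>0$, choose such an $x$ in $(1,1+\eta)$. By the first inequality in \eqref{trunc}, the limit is at most $\underline D$. By the second,
\[
(1+3\eta)^{-q}\,\overline D\le\underline D+2\eps/\eta+\eps/\eta^{\kappa_0}.
\]
Letting $\eps\to0$ and then $\eta\to0$, we get $\overline D=\underline D$.
\end{proof}

\pr{\bf The case $p_1\le p<p_2$: end of the proof.} For a matrix sequence $v(n)\ge0$ let $S_v$ be the operator with the quadratic form $\sum_n(v(n)\hat u(n),\hat u(n))$. Here $\hat u=\Phi^*A^{1/2}u$ is the sequence of Fourier coefficients of the integrable function $A^{1/2}u$.

\emph{Passage to $V$.} Put $\hat\varphi(x)=\int e^{ix\xi}\varphi(\xi)\,d\xi$. Parseval's identity in $k$ shows that
\[
S(\Omega)=S_{v_\varphi},\qquad v_\varphi(n)=\int_0^1r^{\alpha-1}|\hat\varphi(rn)|^2dr .
\]
If $\varphi\in W^{d,1}(\R^d)$, then $|\hat\varphi(x)|\le C\langle x\rangle^{-d}\|\varphi\|_{W^{d,1}}$, and so
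\[
v_\varphi(n)=|n|^{-\alpha}\big(\vartheta_\varphi(n/|n|)+o(1)\big),\qquad\vartheta_\varphi(\theta)=\int_0^\infty r^{\alpha-1}|\hat\varphi(r\theta)|^2dr .
\]
If also $\hat\varphi(0)\ne0$, then $v_\varphi\asymp\langle n\rangle^{-\alpha}$. Hence, by Lemma \ref{exist}, the operator $S_{\langle n\rangle^{-\alpha}}$ is compact and $n(s,S_{\langle n\rangle^{-\alpha}})\le C\Psi(s)$. The same is then true of $S_V$.

We claim that $\vartheta$ is a uniform limit of functions $\vartheta_\varphi$, with $\varphi\in C^d$ definable and supported in $\{|\xi|\le1/4\}$. A smooth positive function $\vartheta_1$ equals $\vartheta_{\varphi_1}$, where $\hat\varphi_1(x)=\vartheta_1(x/|x|)^{1/2}\zeta(|x|)$ and $\zeta\in C_0^\infty(0,\infty)$ is suitably normalized. The map $\varphi\mapsto\vartheta_\varphi$ is continuous from $W^{d,1}$ to $C(\mathbb S^{d-1})$. Polynomials multiplied by $\max(t^2-|\xi|^2,0)^{d+1}$, $t>0$, are definable and dense in $W^{d,1}$. Finally, the scaling $\varphi\mapsto t^{d-\alpha/2}\varphi(t\,\cdot)$ preserves $\vartheta_\varphi$ and shrinks the support for large $t$. This proves the claim.

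Let $D(v)$ stand for either the upper or the lower limit of $n(s,S_v)/\Psi(s)$. Changing finitely many values of $v$ changes $S_v$ by an operator of finite rank. So if $v\le v'+\eps\langle n\rangle^{-\alpha}$ for large $|n|$, then
\[
D(v)\le(1-\sqrt\eps)^{-q}D(v')+C\eps^{q/2}.
\]
Apply this to the pair $V$, $v_\varphi$ in both orders, use Lemma \ref{exist}, and let $\eps\to0$. We find that the limit
\[
D=\lim_{s\to0}n(s,S_V)/\Psi(s)<\infty
\]
exists and depends on $V$ only through $p$ and $\vartheta$.

\emph{Positivity of $D$.} For a cube $I$ of side $2\pi/R$ put $u_I=u_{k_I,R}$. The support of $\chi$ has diameter less than $1$. Hence the sum of the operators $(\cdot,u_I)u_I$ over all cubes of this size is multiplication by $R^d\chi^2(n/R)$. Summing over the dyadic $R\ge R_0$, with $R_0$ large, we obtain
\[
V\ge c\sum_{R\ge R_0}R^{-d-\alpha}\sum_I\sum_{l=1}^\nu(\cdot,u_I\mathbf e_l)\,u_I\mathbf e_l .
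\]
By \eqref{rho}, for small $s$ we can choose $N_s\asymp\Psi(s)$ cubes $I$ with $R\ge R_0$ whose boxes $W_I$ meet $\{a>s\}$. For each of them, \eqref{box} and \eqref{packet} give $R^{-d-\alpha}\int|\Phi u_I|^2\tr A\,dk\ge cs$. So $S_V$ dominates a nonnegative operator of rank at most $\nu N_s$ and trace at least $csN_s$. Estimating the sum of the $\nu N_s$ largest eigenvalues of $S_V$, we get, for every $\eps>0$,
\[
csN_s\le\eps s\,\nu N_s+\int_{\eps s}^\infty n(t,S_V)\,dt .
\]
If $D=0$, the integral is $o(s\Psi(s))$, because $q>1$. This is impossible for $\eps<c/\nu$. Hence $D>0$.

\emph{Return to $N(\tau)$.} Since $S_V$ is compact, so is the operator $Y=A^{1/2}\Phi V^{1/2}$, and $YY^*=S_V$. As $\lambda\downarrow\Lambda$, the operators $T_\lambda$ increase strongly to $Y^*Y$. Therefore $n(s,T_\lambda)\to n(s,S_V)$. By \eqref{BS}, for every $\eta>0$,
\[
n\big((1+\eta)/\tau,S_V\big)-n(\eta/\tau,CV)\le N(\tau)\le n(1/\tau,S_V).
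\]
Here $n(\eta/\tau,CV)=O(\tau^p)=o(\Psi(1/\tau))$. Letting $\tau\to\infty$ and then $\eta\to0$, we get $N(\tau)/\Psi(1/\tau)\to D$. Part 2) is proved. \hfill$\square$

\pr{\bf Proof of the corollaries.} By Theorem \ref{main}, each of the conditions (i) and (ii) of Corollary \ref{crit} is equivalent to $p<p_1$. For $p\ge1$, this inequality is equivalent to $w\in L_p$ by Proposition \ref{expo}.

Let $p<1$. In case (a), both (iii) and $p<p_1$ are true. A set $Z'$ as in (iii) must contain $Z$, so in case (c) both are false. In case (b), condition (iii) means that $\sum_{j\ge0}2^{-j(\alpha-d)}M(2^{-j})<\infty$. By \eqref{M}, this is equivalent to $\alpha>\alpha_0$, that is, to $p<p_1$.

At a regular edge, $w\asymp\dist(k,Z')^{-2}$ for a finite set $Z'$. Hence $M(r)\asymp r^{d-2}$, and $w\in L_\sigma$ exactly when $\sigma<d/2$. So $p_1=p_2=d/2$, which gives Corollary \ref{reg}. \hfill$\square$

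\begin{thebibliography}{99}
\bibitem{ADH} S. Alama, P. Deift, R. Hempel, \emph{Eigenvalue branches of the Schr\"odinger operator $H-\lambda W$ in a gap of $\sigma(H)$}, Comm. Math. Phys. 121 (1989), 291--321.
\bibitem{BPL} V. Bach, W. de Siqueira Pedra, S. N. Lakaev, \emph{Bounds on the discrete spectrum of lattice Schr\"odinger operators}, arXiv:1709.02966.
\bibitem{B} M. Sh. Birman, \emph{Discrete spectrum in the gaps of a continuous one for perturbations with large coupling constant}, Adv. Soviet Math. 7 (1991), 57--73.
\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967), 331--355.
\bibitem{CJ} H. Chen, L. Jia, \emph{Dirichlet eigenvalues of Laplacian with potential on general graphs and Weyl's limits in integer lattice spaces}, arXiv:2611.33873.
\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.
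\bibitem{DMM} L. van den Dries, A. Macintyre, D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. 140 (1994), 183--205.
\bibitem{DS} L. van den Dries, P. Speissegger, \emph{O-minimal preparation theorems}, in: Model Theory and Applications, Quad. Mat. 11, Aracne, Rome, 2002, 87--116.
\bibitem{F} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983), 129--206.
\bibitem{FK} N. Filonov, I. Kachkovskiy, \emph{On the structure of band edges of 2-dimensional periodic elliptic operators}, Acta Math. 221 (2018), 59--80.
\bibitem{G} S. Gao, \emph{Eigenvalues of the discrete Schr\"odinger operator in the large coupling constant limit}, arXiv:2502.11257.
\bibitem{HHRV} V. Hoang, D. Hundertmark, J. Richter, S. Vugalter, \emph{Quantitative bounds versus existence of weakly coupled bound states for Schr\"odinger type operators}, arXiv:1610.09891.
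\bibitem{KeS} R. Kerman, E. Sawyer, \emph{The trace inequality and eigenvalue estimates for Schr\"odinger operators}, Ann. Inst. Fourier 36 (1986), 207--228.
\bibitem{KSa} E. Korotyaev, N. Saburova, \emph{Schr\"odinger operators on periodic discrete graphs}, J. Math. Anal. Appl. 420 (2014), 576--611.
\bibitem{KS} E. L. Korotyaev, V. A. Sloushch, \emph{Asymptotics and estimates of the discrete spectrum of the Schr\"odinger operator on a discrete periodic graph}, Algebra i Analiz 32 (2020), no. 1; arXiv:1903.11810 (the numbering cited is that of the preprint).
\bibitem{LR} J.-M. Lion, J.-P. Rolin, \emph{Int\'egration des fonctions sous-analytiques et volumes des sous-ensembles sous-analytiques}, Ann. Inst. Fourier 48 (1998), 755--767.
\bibitem{M} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic 68 (1994), 79--94.
\bibitem{RS} G. Rozenblum, M. Solomyak, \emph{On the spectral estimates for the Schr\"odinger operator on $\zd$, $d\ge3$}, arXiv:0905.0270.
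\end{thebibliography}
\end{document}
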